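\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{restate}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Lk}{\mathfrak{L}}
\newcommand{\Gr}{\mathfrak{Gr}}
\newcommand{\src}{\mathbf{s}}
\newcommand{\tgt}{\mathbf{t}}
\newcommand{\Pic}{\mathbf{Pic}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\reg}{\mathrm{reg}}
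\newcommand{\eps}{\varepsilon}
\newcommand{\tto}{\rightrightarrows}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\inn}{inn}
\DeclareMathOperator{\sign}{sign}

\title{Picard groups of arbitrary \MakeLowercase{b}-symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify b-symplectic manifolds up to Morita equivalence and compute their Picard groups, without assuming stability, orientability or compactness. Every value of the classifying invariant occurs in dimension six. When the singular locus is compact, the invariant is a graph of groups with a period homomorphism on each edge.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Two integrable Poisson manifolds are Morita equivalent, in the sense of Xu \cite{Xu1}, when their symplectic groupoids are related by a symplectic bimodule. Bursztyn and Weinstein \cite{BW} organized the self-equivalences of a Poisson manifold $M$ into its \emph{Picard group} $\Pic(M)$, and Bursztyn and Fernandes \cite{BF} described the Lie algebra of this group. To compute the group itself one has to control all bimodules, including those that do not come from maps.

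For b-symplectic manifolds, where the Poisson structure degenerates transversally along a hypersurface $Z$, this was first done on compact oriented surfaces. Their Morita classification is in \cite{BR,BW}, and their Picard groups were found by Radko and Shlyakhtenko \cite{RS}. Villatoro \cite{V1,V2} solved both problems in all dimensions for \emph{stable} structures: $M$ is oriented, and each component of $Z$ has a neighborhood modelled on a symplectic mapping torus. To our knowledge this is the most general earlier result. Stability is a real restriction even for closed manifolds. If a component of $Z$ has first Betti number at least two, an arbitrarily small perturbation makes its leaves dense.

We remove all of these hypotheses. To a b-symplectic manifold we attach a \emph{presentation} $\D$. It consists of the monodromy groupoid of the foliation of $Z$ restricted to a family of transverse arcs, the length element on these arcs given by the modular form, the fundamental groupoid of $M-Z$, and the rule for pushing a leafwise path off $Z$. Presentations and their equivalences are defined in Section~\ref{sec:pres}, with no reference to symplectic geometry. We write $\Out(\D)$ for the group of self-equivalences of $\D$ up to isomorphism.

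\begin{restate}{thm:general}
Let $M_1,M_2$ be b-symplectic manifolds with presentations $\D_1,\D_2$. Isomorphism classes of Morita equivalences $M_1\to M_2$ are in bijection with isomorphism classes of equivalences $\D_1\to\D_2$, compatibly with composition. In particular, $M_1$ and $M_2$ are Morita equivalent if and only if $\D_1$ and $\D_2$ are equivalent, and $\Pic(M_1)\cong\Out(\D_1)$.
\end{restate}

The answer becomes pure group theory when $Z$ is \emph{complete}, a condition that holds for all compact $Z$ and for all stable structures. The presentation then reduces to the \emph{period graph} $\Gr$. This is the graph of groups of the pair $(M,Z)$, together with the periods $\chi_i:\pi_1(Z_i)\to\R$ of the modular form on the components $Z_i$, $i\in I$.

\begin{restate}{thm:complete}
Two b-symplectic manifolds with complete singular loci are Morita equivalent if and only if their period graphs are isomorphic. If $M$ is such a manifold, with period graph $\Gr$, then
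\[
\Pic(M)\cong\bigl(\R^I\rtimes\Aut(\Gr)\bigr)/H,\qquad
H=\Bigl\{(-\chi(\gamma),\inn(\gamma)):\gamma\in\prod_{i\in I}\pi_1(Z_i)\Bigr\}.
\]
\end{restate}

Outside the stable case $H$ need not be discrete. We give a structure on $S^2\times T^2$ whose Picard group is $\Z_2\times\R/\Lambda$ with $\Lambda$ dense in $\R$. Our last theorem shows that the invariant in Theorem~\ref{thm:general} cannot be simplified in general, since it takes every possible value.

\begin{restate}{thm:real}
Every presentation is a presentation of a six-dimensional b-symplectic manifold. Hence Morita classes of b-symplectic manifolds are in bijection with equivalence classes of presentations, and each Morita class contains a manifold of dimension six. Some classes contain no manifold of smaller dimension.
\end{restate}

The manifolds constructed in that theorem are open. We do not determine which presentations come from closed manifolds.

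Several ideas are taken from earlier work. The reduction to a two-dimensional transversal is Villatoro's, and so is the comparison with the groupoid of the affine plane, which he adapted from \cite{RS}. Graphs of groups, and charts of blow-up type, were used by Gualtieri and Li \cite{GL} to classify integrations; see also Bischoff \cite{Bi} for a van Kampen theorem for logarithmic groupoids. Gromov's $h$-principle was applied to b-symplectic forms in \cite{FMM}, and a dimension threshold analogous to ours appears for calibrated symplectic foliations in \cite{Mi}. What lets us drop stability is that we use no normal form along $Z$ and no modular flow. Instead we observe that any symplectic groupoid over a union of affine strips has canonical coordinates at every arrow over $Z$.

Sections~\ref{sec:pres} and~\ref{sec:pic} contain the definitions, and Section~\ref{sec:strategy} reduces the problem to two dimensions. Section~\ref{sec:strips} classifies symplectic groupoids over affine strips. The first two theorems are proved in Section~\ref{sec:main} and the third in Section~\ref{sec:real}. Section~\ref{sec:ex} contains examples.

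\section{b-symplectic structures and their presentations}\label{sec:pres}

All manifolds are second countable. They are Hausdorff, except possibly for bimodules and spaces of arrows of groupoids. Arrows and paths are composed from right to left.

\subsection{The modular form}
A Poisson structure $\pi$ on $M^{2n}$ is \emph{b-symplectic} if $\wedge^n\pi$ is transverse to the zero section. The zero set $Z$ of $\wedge^n\pi$ is the \emph{singular locus}. A connected symplectic manifold is determined up to Morita equivalence by its fundamental group, and its Picard group is $\Out(\pi_1)$ \cite{Xu1,BW}. We set this known case aside and assume throughout that $Z$ meets every component of $M$.

Each point of $Z$ lies in a \emph{Darboux chart} $(-1,1)\times J\times(\text{ball})$, with $J$ an open interval, in which
\[
\omega:=\pi^{-1}=\frac{dx}{x}\wedge dy+\sum_i dq_i\wedge dp_i ;
\]
see \cite{GMP}. The restrictions to $Z$ of the forms $dy$ patch together to the residue of $\omega$. This is a closed nowhere vanishing $1$-form $\alpha$ on $Z$, the \emph{modular form}. It needs no orientation or coorientation. The symplectic leaves of $M$ are the leaves of $\ker\alpha$ and the components of $M-Z$.

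Cutting $M$ along $Z$ gives a manifold $\widehat M$ with interior $M-Z$. Its boundary $\widehat Z$ is a double cover of $Z$, and we call the two points over $z\in Z$ the \emph{sides} of $z$.

\subsection{Presentations}

\begin{definition}\label{def:pres}
A \emph{presentation} $\D$ consists of:
\begin{enumerate}[(a)]
\item a nonempty countable disjoint union $T=\bigsqcup_{k\in A}J_k$ of open intervals of $\R$, with coordinate $y$;
\item an \'etale Lie groupoid $E\tto T$ on which $\tau:=y\circ\tgt-y\circ\src$ is locally constant;
\item a locally constant homomorphism $\eps:E\to\{\pm1\}$;
\item a countable groupoid $K$ with set of objects $A\times\{\pm1\}$;
\item for each $\sigma=\pm1$ and each $e\in E$ from $J_k$ to $J_l$, an arrow $\lambda(e,\sigma):(k,\sigma)\to(l,\eps(e)\sigma)$ of $K$, locally constant in $e$, such that
\[
\lambda(e'e,\sigma)=\lambda(e',\eps(e)\sigma)\,\lambda(e,\sigma).
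\]
\end{enumerate}
An \emph{isomorphism over $T$} is a pair of isomorphisms $E\to E'$ and $K\to K'$ which are the identity on objects and respect $\eps$ and $\lambda$.
\end{definition}

A presentation can be restricted to any nonempty $A'\subset A$. Call $A'$ \emph{full} if $\bigsqcup_{k\in A'}J_k$ meets every orbit of $E$. By (e), $A'\times\{\pm1\}$ then meets every orbit of $K$.

\begin{definition}
An \emph{equivalence} $\D_1\to\D_2$ is a presentation $\Lk$ with index set $A_1\sqcup A_2$ which restricts to $\D_1$ and $\D_2$, and in which $A_1$ and $A_2$ are both full. An \emph{isomorphism} of equivalences is an isomorphism over $T_1\sqcup T_2$ that is the identity on $\D_1$ and $\D_2$.
\end{definition}

In other words, an equivalence is a principal $(E_2,E_1)$-bibundle preserving $dy$ and a principal $(K_2,K_1)$-bibundle, with extensions of $\eps$ and $\lambda$ to the first of these. Equivalences $\D_1\to\D_2\to\D_3$ extend, uniquely up to isomorphism, to a presentation indexed by $A_1\sqcup A_2\sqcup A_3$: take the tensor products of the bibundles and extend $\eps$ and $\lambda$ multiplicatively. Its restriction to $A_1\sqcup A_3$ is the \emph{composite}. The isomorphism classes of equivalences $\D\to\D$ form a group $\Out(\D)$.

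\begin{example}[Presentations of $M$]\label{ex:presM}
A \emph{transversal} is a smooth map $j:T\to Z$ which satisfies $j^*\alpha=dy$ and meets every leaf of $Z$, together with a lift $j_+:T\to\widehat Z$. It need not be injective. Let $j_-$ be the other lift, and fix points $y_k\in J_k$. We define a presentation $\D(M,j)$.

The groupoid $E$ is the pullback to $T$ of the monodromy groupoid of $\ker\alpha$. So an arrow $p\to p'$ is a leafwise homotopy class of leafwise paths from $j(p)$ to $j(p')$. The function $\tau$ is locally constant because $\alpha$ is closed. An arrow $(k,\sigma)\to(l,\sigma')$ of $K$ is a homotopy class of paths in $\widehat M$ from $j_\sigma(y_k)$ to $j_{\sigma'}(y_l)$. Given $e:p\to p'$, lift it to $\widehat Z$ starting at $j_\sigma(p)$. The lift ends at $j_{\eps(e)\sigma}(p')$, and this defines $\eps(e)$. Joining its ends to the base points along $j_\pm$ gives $\lambda(e,\sigma)$.

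For two transversals $j$ and $j'$, the presentation $\D(M,j\sqcup j')$ is an equivalence $\D(M,j)\to\D(M,j')$, and these equivalences are closed under composition. We call any $\D(M,j)$ a \emph{presentation of $M$}. It depends only on $M$, $Z$, $\alpha$ and $j$.
\end{example}

\section{Picard groups}\label{sec:pic}

\subsection{Symplectic groupoids}
A \emph{symplectic groupoid} over $(M,\pi)$ is a Lie groupoid $\G\tto M$ with a multiplicative symplectic form $\Omega$ for which $\tgt$ is Poisson and $\src$ is anti-Poisson. Its source fibers are Hausdorff but need not be connected. The dimension of an isotropy group is the corank of $\pi$. So if $\pi$ is b-symplectic, then $\src^{-1}(Z)=\tgt^{-1}(Z)$. Off this hypersurface, $(\tgt,\src)$ is a local diffeomorphism and
\begin{equation}\label{eq:Omega}
\Omega=\tgt^*\omega-\src^*\omega .
\end{equation}
Every b-symplectic manifold has a symplectic groupoid $\Sigma(M)$ with $1$-connected source fibers, because its anchor is injective on a dense open set. The arrows of $\Sigma(M)$ are cotangent homotopy classes of cotangent paths \cite{CF1,CF2}. Over $M-Z$ it is the fundamental groupoid.

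\subsection{Bimodules}
A \emph{$(\G_2,\G_1)$-bimodule} is a symplectic manifold $P$ with commuting principal actions of $\G_2$ on the left and $\G_1$ on the right, such that the symplectic form is multiplicative for both actions \cite{Xu2}. Bimodules are composed by the tensor product. A \emph{Morita equivalence} $M_1\to M_2$ is a $(\Sigma(M_2),\Sigma(M_1))$-bimodule, and $\Pic(M)$ is the group of isomorphism classes of Morita equivalences $M\to M$.

We use the standard reformulation in terms of \emph{linking groupoids}. Let $\G_i\tto M_i$ be symplectic groupoids over bases of the same dimension. The bimodule axioms say exactly that
\[
\G_1\sqcup P\sqcup P^{-1}\sqcup\G_2\tto M_1\sqcup M_2
\]
is a symplectic groupoid in which each of $M_1$ and $M_2$ meets every orbit. Here $P$ is the space of arrows from $M_1$ to $M_2$. Isomorphisms of bimodules are the isomorphisms of linking groupoids that are the identity on $\G_1$ and $\G_2$. Moreover $P_{31}\cong P_{32}\otimes P_{21}$ if and only if the three linking groupoids are restrictions of one symplectic groupoid over $M_1\sqcup M_2\sqcup M_3$.

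\section{Strategy of the proof}\label{sec:strategy}

The proof of Theorem~\ref{thm:general} has three steps.
\begin{enumerate}
\item[Step 1.] Replace $\Sigma(M)$ by a symplectic groupoid over a union of strips.
\item[Step 2.] Show that symplectic groupoids over unions of strips are the same thing as presentations.
\item[Step 3.] Apply Step 2 to linking groupoids. This classifies the bimodules.
\end{enumerate}
We carry out Step 1 now. For $T$ as in Definition~\ref{def:pres}, let
\[
S=(-1,1)\times T,\qquad \omega=\frac{dx}{x}\wedge dy .
\]
We call the components of $S$ \emph{affine strips}, and we identify $T$ with $\{x=0\}$.

Cover $Z$ by countably many Darboux charts $(-1,1)\times J_k\times(\text{ball})$, and define $\iota:S\to M$ by $\iota(x,y)=(x,y,0,0)$ in the $k$-th chart. It embeds each strip as a Poisson transversal. Its image meets every leaf of $Z$. It also meets every open leaf, since such a leaf has a point of $Z$ in its closure and so contains one half of a chart. Consequently
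\[
\iota^*\Sigma(M):=S\times_M\Sigma(M)\times_MS\tto S,
\]
with the pulled back form, is a symplectic groupoid, and $\Sigma(M)\times_MS$ is a $(\Sigma(M),\iota^*\Sigma(M))$-bimodule. This is the usual restriction to a complete Poisson transversal \cite{CF2}, \cite[\S3.2]{V1}. The strips may overlap in $M$, which is harmless because we use fiber products. Finally $j=\iota|_T$, with the side $x>0$, is a transversal in the sense of Example~\ref{ex:presM}.

\section{Symplectic groupoids over affine strips}\label{sec:strips}

Let $(\G,\Omega)$ be any symplectic groupoid over $S$. We write $\src=(x,y)$ and $\tgt=(x',y')$, so that $x,y,x',y'$ are functions on $\G$. Put $\G_0=\{x=0\}=\{x'=0\}$ and $\G_\reg=\G-\G_0$. Let $\Aff$ be the group of pairs $(u,b)\in\R^\times\times\R$ with product
\[
(u_2,b_2)(u_1,b_1)=(u_2u_1,\;b_1+u_1b_2).
\]
Its identity component $\Aff^0=\{u>0\}$ is simply connected.

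\subsection{Canonical coordinates}

\begin{lemma}\label{lem:coords}
Near each $g\in\G_0$ there are a unique constant $\tau$ and unique smooth functions $u\ne0$ and $b$ such that
\begin{equation}\label{eq:target}
x'=ux,\qquad y'=y+\tau+bx .
\end{equation}
The functions $(u,b,x,y)$ are coordinates near $g$, and
\begin{equation}\label{eq:local}
\Omega=dx\wedge db+\frac{du}{u}\wedge(dy+b\,dx+x\,db).
\end{equation}
The map $\delta=(u,b):\G_0\to\Aff$ is a homomorphism.
\end{lemma}

\begin{proof}
Work in a chart around $g$. Since $\src$ and $\tgt$ are submersions, $x$ and $x'$ are both defining functions of $\G_0$. So $x'=ux$ with $u$ smooth and nowhere zero. By \eqref{eq:Omega}, on $\G_\reg$ we have
\[
\Omega=\frac{dx}{x}\wedge d(y'-y)+\frac{du}{u}\wedge dy' .
\]
Both $\Omega$ and the last term are smooth, so $dx\wedge d(y'-y)$ vanishes along $\G_0$. Hence $y'-y$ is locally constant on $\G_0$. If $\tau$ is its value at $g$, then $y'-y-\tau$ is divisible by $x$ near $g$. This proves \eqref{eq:target}, and uniqueness is clear.

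Substituting gives \eqref{eq:local} on $\G_\reg$, and hence near $g$ by continuity. Thus $\Omega$ is the pullback of a $2$-form under the map $(u,b,x,y)$. As $\Omega$ is nondegenerate and $\dim\G=4$, this map is a local diffeomorphism.

Finally, take composable arrows near a composable pair $(g_2,g_1)$ of $\G_0$, and apply \eqref{eq:target} twice. Their product has target
\[
\bigl(u_2u_1x,\ y+\tau_1+\tau_2+(b_1+u_1b_2)x\bigr).
\]
So $(u,b)$ is multiplicative for $x\neq0$, and by continuity also for $x=0$.
\end{proof}

\begin{lemma}\label{lem:split}
The set $E=\delta^{-1}\{(\pm1,0)\}$ is an \'etale Lie subgroupoid over $T$, on which $\tau$ and $\eps:=u|_E$ are locally constant. There is an isomorphism of Lie groupoids
\begin{equation}\label{eq:G0}
\G_0\longrightarrow\{(e,(u,b))\in E\times\Aff:\ \sign u=\eps(e)\},\qquad g\longmapsto(e_g,\delta(g)),
\end{equation}
with $e_g=g$ for $g\in E$.
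\end{lemma}

\begin{proof}
The subgroupoid $E$ is given in canonical coordinates by $u=\pm1$, $b=x=0$. This proves the first assertion.

On the source fiber of $\G_0$ over $p\in T$ the functions $(u,b)$ are local coordinates, and the target is locally constant. So the component of this fiber that contains the unit is the identity component $N_p$ of the isotropy group. The homomorphism $\delta:N_p\to\Aff^0$ is a local diffeomorphism. It is therefore a covering, and hence an isomorphism.

The union $N$ of the $N_p$ is the source connected part of $\G_0$, so it is open. It is a normal subgroupoid, and $(\delta,\src):N\to\Aff^0\times T$ is a bijective local diffeomorphism. Hence each $g\in\G_0$ factors uniquely as $g=e_gh$ with $e_g\in E$ and $h\in N$. Indeed $h$ must be the element of $N_{\src(g)}$ with $\delta(h)=(\sign u(g),0)^{-1}\delta(g)$. Both factors depend smoothly on $g$, and $g\mapsto e_g$ is a homomorphism because $N$ is normal.
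\end{proof}

\subsection{The presentation of $\G$}
The half strips $S_{k,\sigma}=\{(x,y):\sigma x>0,\ y\in J_k\}$ are symplectic leaves, so each lies in one orbit. Over an open orbit, $\G$ is transitive with discrete isotropy, so $(\tgt,\src)$ is a covering map there. Half strips are simply connected. Therefore $(\tgt,\src)$ maps each component of $\G_\reg$ diffeomorphically onto a product of two half strips. The components form a countable groupoid $K$ with objects $(k,\sigma)$, and
\begin{equation}\label{eq:Greg}
\G_\reg=\{(p',\kappa,p):\ \kappa:(k,\sigma)\to(l,\sigma')\text{ in }K,\ p\in S_{k,\sigma},\ p'\in S_{l,\sigma'}\}.
\end{equation}

Let $g\in\G_0$. In a small coordinate box around $g$ the set $\{\sigma x>0\}$ is connected, so it lies in one component $\lambda(g,\sigma)\in K$. This component is locally constant in $g$. Since $\Aff^0$ is connected, $\lambda(g,\sigma)=\lambda(e_g,\sigma)$. By \eqref{eq:target} it ends in a half strip of sign $\eps(e_g)\sigma$. Every composable pair in $\G_0$ is a limit of composable pairs whose source has $\sigma x>0$, so $\lambda$ is multiplicative by continuity of the product. We have obtained a presentation $\D(\G)=(T,E,\eps,K,\lambda)$.

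\subsection{The groupoid of a presentation}
Conversely, let $\D$ be a presentation. Define $\G_0$ by the right side of \eqref{eq:G0} and $\G_\reg$ by \eqref{eq:Greg}. Their disjoint union $\G(\D)$ is an abstract groupoid over $S$, and $\G_\reg$ is a symplectic groupoid with the form \eqref{eq:Omega}. We now define charts at the points of $\G_0$.

A \emph{sheet} is an open set $O\subset E$ which $\src$ maps diffeomorphically onto an interval. We write $O(y)$ for its arrow with source $y$. The functions $\tau$, $\eps$ and $\lambda(\cdot,\sigma)$ are constant on $O$. Suppose that $\tgt(O)\subset J_l$. Let $U_O\subset\R^4$ be the open set of all $(u,b,x,y)$ with
\[
\sign u=\eps(O),\quad |x|<1,\quad |ux|<1,\quad y\in\src(O),\quad y+\tau(O)+bx\in J_l .
\]
Define an injective map $\Phi_O:U_O\to\G(\D)$ by
\[
\Phi_O(u,b,x,y)=
\begin{cases}
\bigl(O(y),(u,b)\bigr), & x=0,\\[2pt]
\bigl((ux,\,y+\tau(O)+bx),\ \lambda(O,\sign x),\ (x,y)\bigr), & x\ne0.
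\end{cases}
\]

\begin{lemma}\label{lem:model}
The maps $\Phi_O$, together with the manifold structure of $\G_\reg$, make $\G(\D)$ a symplectic groupoid over $S$. Its presentation is $\D$.
\end{lemma}

\begin{proof}
On $\{x\ne0\}$ each $\Phi_O$ is an open embedding into $\G_\reg$. Suppose that the images of $\Phi_O$ and $\Phi_{O'}$ share a point of $\G_0$, with source $y_0$. Then $O(y)=O'(y)$ for $y$ near $y_0$, so the two sheets have the same $\tau$, $\eps$ and $\lambda$. Hence $\Phi_O=\Phi_{O'}$ near that point. So the charts are compatible. Countably many of them cover $\G_0$.

In a chart, the source is $(x,y)$ and the target is given by \eqref{eq:target}. Both are submersions. Each source fiber is a disjoint union of half strips or of copies of $\Aff^0$, so it is Hausdorff. The unit map is $(x,y)\mapsto\Phi_{J_k}(1,0,x,y)$. Given a composable pair in $\G_0$, choose sheets $O_1,O_2$ through its $E$-components and a sheet $O_3$ through their product. Since $\tau$, $\eps$ and $\lambda$ are multiplicative, near this pair we have
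\[
\Phi_{O_2}(u_2,b_2,u_1x,\,y+\tau(O_1)+b_1x)\cdot\Phi_{O_1}(u_1,b_1,x,y)=\Phi_{O_3}(u_2u_1,\,b_1+u_1b_2,\,x,y).
\]
Similarly $\Phi_O(u,b,x,y)^{-1}=\Phi_{O^{-1}}(1/u,-b/u,ux,\,y+\tau(O)+bx)$ near $x=0$. So $\G(\D)$ is a Lie groupoid.

In each chart the form \eqref{eq:Omega} equals \eqref{eq:local}, which is smooth with square $2u^{-1}dx\wedge db\wedge du\wedge dy$. It therefore extends to a symplectic form on $\G(\D)$. Multiplicativity, and the Poisson conditions on $\src$ and $\tgt$, hold by continuity. The $\Phi_O$ are the canonical coordinates of Lemma~\ref{lem:coords}, so $\D(\G(\D))=\D$.
\end{proof}

\begin{theorem}\label{thm:strips}
The constructions $\G\mapsto\D(\G)$ and $\D\mapsto\G(\D)$ are inverse equivalences between
\begin{enumerate}[(i)]
\item symplectic groupoids over $S$, with isomorphisms covering the identity;
\item presentations over $T$, with isomorphisms over $T$.
\end{enumerate}
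Both commute with restriction to a subfamily of the strips.
\end{theorem}

\begin{proof}
An isomorphism covering the identity preserves $x,y,x',y'$, and hence $u$, $b$ and all of $\D(\G)$. An isomorphism of presentations matches up the charts $\Phi_O$. So both constructions are functors, and they clearly commute with restriction.

In view of Lemma~\ref{lem:model}, it remains to compare $\G$ with $\G(\D(\G))$. The identifications \eqref{eq:G0} and \eqref{eq:Greg} give a natural isomorphism of abstract groupoids $\Psi:\G\to\G(\D(\G))$, which is a diffeomorphism on $\G_\reg$. Let $g\in\G_0$ and let $O$ be a sheet through $e_g$. We claim that $\Psi=\Phi_O\circ(u,b,x,y)$ near $g$. For $x=0$ this holds because $g\mapsto e_g$ is continuous. For $x\ne0$ it follows from \eqref{eq:target} and the definition of $\lambda$. Hence $\Psi$ is a diffeomorphism. It preserves the symplectic forms by \eqref{eq:Omega} and continuity.
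\end{proof}

\section{Picard groups of b-symplectic manifolds}\label{sec:main}

\subsection{The general case}
Let $\iota$ and $j$ be as in Section~\ref{sec:strategy}.

\begin{proposition}\label{prop:identify}
There is a canonical isomorphism $\D(\iota^*\Sigma(M))\cong\D(M,j)$.
\end{proposition}

\begin{proof}
Sending a cotangent path to its base path gives a morphism of Lie groupoids from $\Sigma(M)|_Z$ to the monodromy groupoid of $\ker\alpha$. Let $z$ be a point of a leaf $L\subset Z$. Then $\src^{-1}(z)\to L$ is a principal bundle for the isotropy group, and its total space is $1$-connected. Its quotient by the identity component of the isotropy group is therefore the universal cover of $L$. By Lemma~\ref{lem:split}, the morphism thus induces a bijection between the two groupoids $E$. It is a diffeomorphism because both are \'etale over $T$. The two groupoids $K$ agree because $\Sigma(M)$ restricts to the fundamental groupoid of $M-Z$, which is homotopy equivalent to $\widehat M$.

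It remains to compare $\eps$ and $\lambda$. Let $g\in\Sigma(M)$ be an arrow between points of $j(T)$. Represent it by a cotangent path $r\mapsto\theta_r(\gamma(r))$, where $\theta_r$ is a compactly supported time-dependent $1$-form. Let $\varphi^r$ be the flow of $\pi^\sharp\theta_r$. The classes $\beta(p)$ of the cotangent paths $r\mapsto\theta_r(\varphi^r(p))$ form a smooth section of $\src$ through $g$. For $p\notin Z$, the arrow $\beta(p)$ is the homotopy class of the trajectory of $p$. The flow is tangent to $Z$, so it lifts to $\widehat M$. As $p$ tends to $\src(g)$ from the side $\sigma$, the trajectories converge in $\widehat M$ to the lift of $\gamma$ that starts on the side $\sigma$. So for such $p$ close to $\src(g)$, the arrow $\beta(p)$ represents the element of $K$ that Example~\ref{ex:presM} assigns to $(\gamma,\sigma)$.

Now take a small neighborhood of $g$ in $\Sigma(M)$ whose sources and targets lie in the two Darboux charts, and whose part $\{\sigma\,x\circ\src>0\}$ is connected. Halves of Darboux charts are simply connected, so all arrows in this part represent the same element of $K$. The part contains the arrows $\beta(p)$ just considered. It also contains the arrows of $\iota^*\Sigma(M)$ near $g$ with $\sigma x>0$. Hence the two definitions of $\lambda$ agree, and so do those of $\eps$.
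\end{proof}

\begin{theorem}\label{thm:general}
Let $M_1,M_2$ be b-symplectic manifolds with presentations $\D_1,\D_2$. Isomorphism classes of Morita equivalences $M_1\to M_2$ are in bijection with isomorphism classes of equivalences $\D_1\to\D_2$, compatibly with composition. In particular, $M_1$ and $M_2$ are Morita equivalent if and only if $\D_1$ and $\D_2$ are equivalent, and $\Pic(M_1)\cong\Out(\D_1)$.
\end{theorem}

\begin{proof}
Composing with the equivalences of Example~\ref{ex:presM}, we may assume that $\D_i$ comes from a map $\iota_i:S_i\to M_i$ as in Section~\ref{sec:strategy}. Put $\G_i=\iota_i^*\Sigma(M_i)$, so that $\D(\G_i)=\D_i$ by Proposition~\ref{prop:identify}. Tensoring with the bimodules $\Sigma(M_i)\times_{M_i}S_i$ and their inverses identifies classes of Morita equivalences $M_1\to M_2$ with classes of $(\G_2,\G_1)$-bimodules. This identification respects composition.

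A $(\G_2,\G_1)$-bimodule is a symplectic groupoid $\G$ over $S_1\sqcup S_2$ which restricts to $\G_1$ and $\G_2$, and in which each $S_i$ meets every orbit. The base $S_1\sqcup S_2$ is again a union of strips, so Theorem~\ref{thm:strips} applies to $\G$. The orbits of $\G$ in $T_1\sqcup T_2$ are those of $E$. Also, if $e\in E$ joins two strips, then the components $\lambda(e,\pm1)$ join their halves. Thus $S_i$ meets every orbit of $\G$ exactly when $A_i$ is full in $\D(\G)$.

Theorem~\ref{thm:strips} commutes with restriction, on objects and on isomorphisms. It therefore gives the required bijection. Applied to groupoids over $S_1\sqcup S_2\sqcup S_3$, it shows that tensor products correspond to composites.
\end{proof}

\subsection{Period graphs}
Call $Z$ \emph{complete} if it carries a complete vector field $v$ with $\alpha(v)=1$. This holds whenever the components of $Z$ are compact. It also holds for the mapping tori of \cite{V1}.

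\begin{definition}
A \emph{period graph} $\Gr$ consists of:
\begin{enumerate}[(a)]
\item countable groups $\Gamma_i$, indexed by a nonempty countable set $I$, with homomorphisms $\chi_i:\Gamma_i\to\R$ and $\eps_i:\Gamma_i\to\{\pm1\}$;
\item a countable groupoid $K$ with set of objects $I\times\{\pm1\}$;
\item arrows $\lambda(\gamma,\sigma):(i,\sigma)\to(i,\eps_i(\gamma)\sigma)$, for $\gamma\in\Gamma_i$, which are multiplicative as in Definition~\ref{def:pres}(e).
\end{enumerate}
We regard $\Gr$ as the presentation with $J_i=\R$ and $E=\bigsqcup_i\Gamma_i\times\R$, where $(\gamma,y)$ is an arrow $y\to y-\chi_i(\gamma)$.
\end{definition}

To define the period graph $\Gr(M)$, choose a point $z_i$ in each component $Z_i$ of $Z$ and label its sides by $\pm1$. Put $\Gamma_i=\pi_1(Z_i,z_i)$ and $\chi_i(\gamma)=\int_\gamma\alpha$. Let $\eps_i$ be the monodromy of $\widehat Z\to Z$. Let $K$ be the fundamental groupoid of $\widehat M$ based at the sides of the $z_i$, and let $\lambda(\gamma,\sigma)$ be the lift of $\gamma$ that starts on the side $\sigma$.

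Apart from the $\chi_i$, this is a base point free form of the graph of groups of \cite{GL}. The components of $K$ are the vertices, and they carry the fundamental groups of the open leaves. Each two-sided $Z_i$ is an edge and each one-sided $Z_i$ is a half-edge.

\begin{lemma}\label{lem:graph}
If $Z$ is complete, then $\Gr(M)$ is a presentation of $M$.
\end{lemma}

\begin{proof}
Let $j_i:\R\to Z_i$ be the orbit of $v$ through $z_i$. Let $f$ be a primitive of $\alpha$ on the universal cover $\widetilde Z_i$ that vanishes at a lift of $z_i$. The flow of $v$ gives a diffeomorphism $f^{-1}(0)\times\R\cong\widetilde Z_i$ under which $f$ is the second projection. So the level sets of $f$ are $1$-connected. It follows that $j_i$ meets every leaf of $Z_i$. It also follows that each homotopy class of paths in $Z_i$ on which $\alpha$ has integral zero contains exactly one leafwise homotopy class of leafwise paths.

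Close up a path from $j_i(y)$ to $j_i(y')$ by arcs of $j_i$. By what we have just shown, this identifies the arrows $y\to y'$ of $E$ with the $\gamma\in\Gamma_i$ such that $\chi_i(\gamma)=y-y'$. With base points $y_i=0$ we get $\D(M,j)=\Gr(M)$.
\end{proof}

\begin{definition}
An \emph{isomorphism} $F:\Gr\to\Gr'$ consists of a bijection $\nu:I\to I'$, signs $\eta_i=\pm1$, group isomorphisms $\phi_i:\Gamma_i\to\Gamma'_{\nu(i)}$ that preserve $\chi$ and $\eps$, and an isomorphism $\psi:K\to K'$ such that
\[
\psi(i,\sigma)=(\nu(i),\eta_i\sigma),\qquad \psi(\lambda(\gamma,\sigma))=\lambda'(\phi_i(\gamma),\eta_i\sigma)\quad(\gamma\in\Gamma_i).
\]
\end{definition}

Each $\gamma=(\gamma_i)$ in $\Gamma:=\prod_i\Gamma_i$ defines an \emph{inner automorphism} $\inn(\gamma)$. For it, $\nu$ is the identity, $\eta_i=\eps_i(\gamma_i)$, $\phi_i$ is conjugation by $\gamma_i$, and
\[
\psi(\kappa)=\lambda(\gamma_l,\sigma')\,\kappa\,\lambda(\gamma_i,\sigma)^{-1}\qquad\text{for }\kappa:(i,\sigma)\to(l,\sigma').
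\]
Write $\chi(\gamma)=(\chi_i(\gamma_i))\in\R^I$. The group $\Aut(\Gr)$ acts on the full product $\R^I$ by permuting the coordinates.

\begin{theorem}\label{thm:complete}
Two b-symplectic manifolds with complete singular loci are Morita equivalent if and only if their period graphs are isomorphic. If $M$ is such a manifold, with period graph $\Gr$, then
\[
\Pic(M)\cong\bigl(\R^I\rtimes\Aut(\Gr)\bigr)/H,\qquad H=\{(-\chi(\gamma),\inn(\gamma)):\gamma\in\Gamma\}.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:general} and Lemma~\ref{lem:graph}, we have to classify the equivalences $\Lk:\Gr\to\Gr'$. Let $Q_i$ be the space of \'etale arrows of $\Lk$ from the line $J_i$ to $T'$. The source map $Q_i\to J_i$ is a surjective local diffeomorphism, and $E'$ acts freely and transitively on its fibers. So the line of $T'$ that contains the target is constant on each fiber and locally constant along $J_i$. Call it $J'_{\nu(i)}$. Exchanging the roles of $\Gr$ and $\Gr'$ shows that $\nu$ is a bijection.

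Now $Q_i\to J_i=\R$ is a principal $\Gamma'_{\nu(i)}$-bundle, so it has a global section $q_i$. Since $\tau$ is locally constant, $\tgt(q_i(y))=y+m_{\nu(i)}$ for some $m\in\R^{I'}$. Conjugation by $q_i$ is an isomorphism $\Gamma_i\times\R\to\Gamma'_{\nu(i)}\times\R$ that covers this translation. By continuity it has the form $(\gamma,y)\mapsto(\phi_i(\gamma),y+m_{\nu(i)})$. Then $\phi_i$ is a group isomorphism preserving $\chi$ and $\eps$. Put $\eta_i=\eps(q_i)$, and let $\psi$ be conjugation by the arrows $\lambda(q_i,\sigma)$. As $\lambda$ is multiplicative, these data form an isomorphism $F:\Gr\to\Gr'$.

Each \'etale arrow of $\Lk$ from $\Gr$ to $\Gr'$ is uniquely a product $e'\,q_i(y)$ with $e'\in E'$. Each discrete one is uniquely a product $\kappa'\,\lambda(q_i,\sigma)$ with $\kappa'\in K'$. Hence $(m,F)$ determines $\Lk$, with its sections, up to isomorphism. Conversely, let $(m,F)$ be any pair. It identifies the groupoids of $\Gr$ with those of $\Gr'$, and pulling $\Gr'$ back along this identification and the identity gives an equivalence with invariants $(m,F)$. This proves the first assertion.

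Let $\Gr'=\Gr$. The sections of a composite can be taken to be the products of sections of the factors. So $(m,F)\mapsto[\Lk]$ is a surjective homomorphism $\R^I\rtimes\Aut(\Gr)\to\Out(\Gr)\cong\Pic(M)$. The other choices of sections of a given $\Lk$ are $\gamma_{\nu(i)}\cdot q_i$ with $\gamma\in\Gamma$. Such a change multiplies $(m,F)$ on the left by $(-\chi(\gamma),\inn(\gamma))$. Therefore the kernel is $H$.
\end{proof}

\begin{corollary}\label{cor:exact}
If $Z$ is complete, there is an exact sequence
\[
0\to\R^I/\Lambda\to\Pic(M)\to\Aut(\Gr)/\inn(\Gamma)\to1,\qquad \Lambda=\chi(\ker\inn).
\]
An element $\gamma$ lies in $\ker\inn$ if and only if each $\gamma_i$ is central in $\Gamma_i$, each $\eps_i(\gamma_i)=1$, and for each open leaf $U$ the loops $\lambda(\gamma_i,\sigma)$ on the sides facing $U$ all represent one central element of $\pi_1(U)$.
\end{corollary}

\begin{proof}
We have $H\cap\R^I=\Lambda$, and $H$ projects onto $\inn(\Gamma)$. The description of $\ker\inn$ restates the condition $\inn(\gamma)=\mathrm{id}$.
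\end{proof}

\begin{remark}\label{rem:flow}
The subgroup $\R^I/\Lambda$ accounts for Poisson flows. Let $X$ be a complete Poisson vector field with time-one flow $\varphi$. It is tangent to $Z$ and preserves $\alpha$, so $\alpha(X)$ is a constant $m_i$ on $Z_i$. The bimodule of $\varphi$ corresponds to the equivalence $\D(M,\varphi j\sqcup j)$, where $\varphi$ identifies $\D(M,\varphi j)$ with $\D(M,j)$. Take for $q_i(y)$ the class of the path that runs back along the flow line from $\varphi(j_i(y))$ to $j_i(y)$, and then along $j_i$ to $j_i(y+m_i)$. These sections give $F=\mathrm{id}$. So the class of $\varphi$ is $(m,\mathrm{id})$.
\end{remark}

\section{Realization of presentations}\label{sec:real}

We need two tools. The first is Gromov's $h$-principle \cite[Theorem 7.2.4]{EM}, applied to the open invariant condition that the differential of a $1$-form be nondegenerate.

\medskip
\noindent\textbf{$h$-principle.} \emph{Let $V$ be an open manifold, and let $B\subset V$ be a closed subset, possibly empty, such that each component of $V-B$ has an exit to infinity. Let $\theta$ be a $1$-form near $B$ such that $d\theta$ extends to a nondegenerate $2$-form on $V$. Then there is a $1$-form on $V$ which agrees with $\theta$ near $B$ and has nondegenerate differential.}
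\medskip

The second is a way of attaching countably many handles in a locally finite manner.

\medskip
\noindent\textbf{Handle construction.} Let $V$ be an oriented manifold of dimension at least $3$, and let $\partial_+V$ be a union of noncompact boundary components. Attach countably many $1$-handles, compatibly with the orientation, along a locally finite family of disjoint discs in $\partial_+V$. Multiply the result by $\R$. Given a sequence of loops in the new upper boundary, move the $n$-th loop into the levels $(n,n+1)$ and make it embedded by general position. Its normal bundle is trivial by orientability. Attach a $2$-handle along a compact tubular neighborhood of it within the same levels. Finally, delete the upper boundary. The result is an oriented manifold covered by $V\times\R$ and a locally finite family of handles, with the upper boundary removed.

\begin{theorem}\label{thm:real}
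Every presentation is a presentation of a six-dimensional b-symplectic manifold. Hence Morita classes of b-symplectic manifolds are in bijection with equivalence classes of presentations, and each Morita class contains a manifold of dimension six. Some classes contain no manifold of smaller dimension.
\end{theorem}

\begin{proof}
Let $\D$ be a presentation, and cover $E$ by countably many sheets.

\emph{Step 1: a $2$-complex.} Let $C$ have a vertex for each $k\in A$ and an edge for each chosen sheet $O$. For each triple of chosen sheets, the set of $y$ at which the equation
\[
O_2\bigl(y+\tau(O_1)\bigr)\cdot O_1(y)=O_3(y)
\]
is defined and true is open. For each component of this set, attach a triangle to $C$ along $O_3^{-1}O_2O_1$. Every cell $c$ now has an initial vertex $k$ and an interval $J_c\subset J_k$, namely $J_k$, $\src(O)$, or the chosen component. The functions $\tau$, $\eps$ and $\lambda$ are cocycles on $C$.

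Let $C^E$ be the complex with one cell $(c,y)$ for each cell $c$ and each $y\in J_c$. Its vertices are the points of $T$, its edges represent all arrows of $E$, and its triangles give the whole multiplication table. So the edge path groupoid of $C^E$ is $E$, as an abstract groupoid.

\emph{Step 2: a $4$-manifold.} Apply the handle construction to $V=\bigsqcup_{k\in A}\R^2\times[0,\infty)$, with a $1$-handle for each edge of $C$ and a $2$-handle for each triangle. We call the components of $V\times\R$ the $0$-handles. Let each attaching circle run only over the handles of the faces of its triangle. We obtain an open oriented $4$-manifold $W\simeq C$. For a subcomplex $C'\subset C$, the interior $W(C')$ of the union of its handles is homotopy equivalent to $C'$. The same holds in covering spaces.

Since $SO(4)/U(2)=S^2$ is simply connected, $W$ carries a nondegenerate $2$-form. By the $h$-principle it carries a symplectic form $d\theta_0$. Choose a point $w_k$ in each $0$-handle. Since $\tau$ is a cocycle, there is a closed $1$-form $a$ on $W$ whose integral from $w_k$ to $w_l$ through the handle $O$ is $-\tau(O)$. On $W\times\R$, with coordinate $\xi$ on $\R$, put $\alpha=d\xi+a$.

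\emph{Step 3: the singular locus.} Let $\widetilde W\simeq\widetilde C$ be the union of the universal covers of the components of $W\simeq C$, and let $f$ be a primitive of $a$ on $\widetilde W$. For a cell $\tilde c$ over $c$ with initial vertex $\tilde k$, put $J_{\tilde c}=J_c+f(w_{\tilde k})$. By the choice of $a$, the interval of a cell is contained in the interval of each of its faces. So the cells with $h\in J_{\tilde c}$ form a subcomplex $\widetilde C_h$, for every $h\in\R$. Define
\[
\widetilde Z=\{(w,\xi)\in\widetilde W\times\R:\ w\in\widetilde W(\widetilde C_h)\text{ for }h=\xi+f(w)\}.
\]
This set is open, because the handles are locally finite and the intervals are open. It is invariant under deck transformations. So it descends to an open set $Z\subset W\times\R$. Define $j:T\to Z$ by $j(y)=(w_k,y)$ for $y\in J_k$. Then $j^*\alpha=dy$.

The level set $\{\xi+f=h\}$ of $\widetilde Z$ is $\widetilde W(\widetilde C_h)\simeq\widetilde C_h$, and its components cover leaves of $\ker\alpha$ in $Z$. Each component contains a vertex, so $j$ meets every leaf. On the other hand, $\tilde c\mapsto(c,h-f(w_{\tilde k}))$ is a covering map from $\widetilde C_h$ onto a union of components of $C^E$. Lifting paths and homotopies through these two coverings, we see that the monodromy groupoid of $Z$ over $T$ is the edge path groupoid of $C^E$, which is $E$.

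Under this isomorphism, $O(y)$ is the leafwise path from $j(y)$ that lies over a fixed path through the handle $O$. This path depends smoothly on $y$. So we have an isomorphism of \'etale groupoids.

\emph{Step 4: the open leaves.} The cocycle $\eps$ defines a double cover $\widehat W\to W$, trivialized over the $0$-handles, with base points $(w_k,\sigma)$. The cocycle $\lambda$ defines a functor to $K$ from the fundamental groupoid of $\widehat W$ based at these points. This functor is bijective on objects.

Apply the handle construction to $V=\widehat W\times[0,2]$ with $\partial_+V=\widehat W\times\{2\}$. Let $r$ be the coordinate on $[0,2]$, use $\xi$ for the new coordinate, and orient $\widehat W$ by $d\theta_0$. Attach a $1$-handle for each arrow of $K$, joining its source to its target. The functor then extends to a surjection onto $K$. Attach $2$-handles that kill its kernel. This is possible because the kernel is countable and every loop can be pushed into the upper boundary. We obtain a $6$-manifold $\widehat X$ with boundary $\widehat W\times\{0\}\times\R$ and fundamental groupoid $K$.

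Glue this boundary to itself by the deck transformation. The result is a manifold $X$ containing $W\times\R$ as a closed hypersurface, and cutting along this hypersurface gives back $\widehat X$. The set $\{r<2\}$ is an interval bundle over $W\times\R$, in which locally $r=|x|$.

\emph{Step 5: the b-symplectic form.} On $\{0<r<2\}$ put $\theta=(\log r)\,\alpha+\theta_0$. Then
\[
d\theta=\frac{dx}{x}\wedge\alpha+d\theta_0,\qquad (d\theta)^3=3\,\frac{dx}{x}\wedge d\xi\wedge(d\theta_0)^2 .
\]
So $d\theta$ is a b-symplectic form on $\{r<2\}$ with modular form $\alpha$. Up to homotopy, the interior of $\widehat X$ is obtained from $\{0<r\le3/2\}$ by attaching cells of dimension at most $2$, compatibly with the orientation. Since $SO(6)/U(3)$ is simply connected, $d\theta$ extends from this set to a nondegenerate $2$-form on the interior of $\widehat X$. Apply the $h$-principle with $B=\{0<r\le1\}$. The exits to infinity are in the direction of $\xi$. We obtain a b-symplectic form on $X$ with singular locus $W\times\R$ and modular form $\alpha$.

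Let $M$ be the complement in $X$ of the closed set $(W\times\R)-Z$. Its singular locus is $Z$. The manifolds $\widehat M$ and $\widehat X$ have the same interior, so $\widehat M$ has fundamental groupoid $K$. By Steps 3 and 4, the lift of the leafwise path $O(y)$ that starts on the side $\sigma$ represents $\lambda(O,\sigma)$. Hence $\D(M,j)\cong\D$. With Theorem~\ref{thm:general}, this proves the first two assertions.

\emph{Step 6: optimality.} An equivalence preserves the isomorphism types of the isotropy groups of $E$, which are the fundamental groups of the leaves in $Z$. If $\dim M\le4$, these leaves are points or surfaces, so their fundamental group is never $\Z^4$. Hence the product of a b-symplectic sphere with a symplectic $T^4$ is not Morita equivalent to any b-symplectic manifold of dimension less than six.
\end{proof}

\begin{remark}
If $\D$ is a period graph, take the lines $\{\gamma\}\times\R$ as sheets. All the intervals are then $\R$, so $Z=W\times\R$ is complete. Thus every period graph is the period graph of a six-dimensional manifold with complete singular locus.
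\end{remark}

\section{Applications and examples}\label{sec:ex}

\subsection{Stable structures}
If $M$ is stable, then $\Gamma_i=\pi_1(L_i)\rtimes\Z$ for a leaf $L_i\subset Z_i$, and $\chi_i(\Gamma_i)=\rho_i\Z$, where $\rho_i$ is the modular period. In Theorem~\ref{thm:complete} we may divide first by $\prod_i\pi_1(L_i)$ and then by the remaining $\Z^I$. This gives a formula of the shape found in \cite[\S7]{V1}.

\begin{example}
Let $M$ be the double of the genus one Lefschetz fibration over the disc with one vanishing cycle $\mu$. Then
\[
\Gamma=\langle\mu,\ell,g\mid\mu\text{ central},\ g\ell g^{-1}=\ell\mu\rangle,\qquad\chi(\mu)=\chi(\ell)=0,\quad\chi(g)=\rho\neq0 .
\]
On both sides, $\lambda$ is the quotient map onto $\Gamma/\langle\mu,g\rangle\cong\Z$. So $\Aut(\Gr)$ is the product of the exchange of sides with the group of automorphisms
\[
\mu\mapsto\mu^{e},\qquad\ell\mapsto\ell^{e}\mu^{a},\qquad g\mapsto g\mu^{b}\qquad(e=\pm1,\ a,b\in\Z).
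\]
The inner automorphisms are those with $e=1$, and $\ker\inn=\langle\mu\rangle$. Thus $\Lambda=0$ and $\Pic(M)\cong\R\times\Z_2\times\Z_2$. The value $\R\times\Z\times\Z_2$ is recorded for this example in \cite[\S8.3]{V1}. The discrepancy arises because conjugation by $\ell$ is not treated as inner there, and the case $e=-1$ is omitted.
\end{example}

\subsection{One-sided singular loci}
Let $M=\R P^2$ with $Z=\R P^1$. Then $\Gamma=\Z$, $\chi(1)=\rho\neq0$ and $\eps(1)=-1$. Since $\widehat M$ is a disc, $\Aut(\Gr)=\Z_2$, and it is generated by $\inn(1)$. Hence $\Pic(M)\cong\R/2\rho\Z$.

\subsection{Dense leaves}
Let $h\in[-1,1]$ and $\theta_0\in\R/\Z$ be the height and the longitude on $S^2$, and let $\theta_1,\theta_2\in\R/\Z$ be coordinates on $T^2$. For real numbers $a_0,a_1,a_2$ that are linearly independent over $\mathbb{Q}$, let $M_a$ be $S^2\times T^2$ with
\[
\omega=\frac{dh}{h}\wedge(a_0\,d\theta_0+a_1\,d\theta_1+a_2\,d\theta_2)+d\theta_1\wedge d\theta_2 .
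\]
Here $Z=T^3$, and $\chi$ identifies $\Gamma$ with $\Lambda_a=\Z a_0+\Z a_1+\Z a_2\subset\R$. On both sides, $\lambda$ is the quotient map onto $\Lambda_a/\Z a_0$. In an isomorphism of such period graphs, $\phi$ is forced by $\chi$, and $\psi$ is forced by $\phi$ and $\eta$. By Theorem~\ref{thm:complete}, $M_a$ and $M_{a'}$ are Morita equivalent if and only if $\Lambda_a=\Lambda_{a'}$ and $|a_0|=|a_0'|$. Moreover
\[
\Pic(M_a)\cong\Z_2\times\R/\Lambda_a .
\]
By Remark~\ref{rem:flow}, the rotations of $S^2$ give a homomorphism $\R\to\Pic(M_a)$ whose kernel is dense and proper. No Hausdorff topology on $\Pic(M_a)$ makes it continuous. Bursztyn and Fernandes \cite{BF} show that $\Pic(M)$ is a Lie group when $\Sigma(M)$ is compact. The example shows that compactness of $M$ is not enough.

\subsection{Incomplete singular loci}
Without completeness, the period graph does not determine the Morita class. The strips $\R\times(0,L)$ with the form $\frac{dx}{x}\wedge dy$ all have the same trivial period graph. Their groupoids $E$ consist of units only, so an equivalence between two of them is a translation of one interval onto the other together with a sign. Hence $L$ is a Morita invariant, and the Picard group is $\Z_2$ for finite $L$.

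\begin{example}
Let $G\subset\R$ be any countable subgroup. Let $E\tto\R$ be the \'etal\'e space of the direct sum of the skyscraper sheaves $\Z_2$ at the points of $G$. It is the real line with the points of $G$ doubled. Put $\eps=1$, and let $K$ have only identity arrows.

A self-equivalence induces a translation of $\R$. This translation preserves the set of points with nontrivial isotropy, so it lies in $G$. The bibundle is a torsor under a soft sheaf, so it has a global section. As in the proof of Theorem~\ref{thm:complete}, the equivalence is then determined by the translation and the sign of the section, and all such pairs occur. Thus $\Out(\D)\cong\Z_2\times G$. By Theorems~\ref{thm:general} and~\ref{thm:real}, there is a six-dimensional b-symplectic manifold with Picard group $\Z_2\times G$, for instance $\Z_2\times\mathbb{Q}$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Bi} F.~Bischoff, \emph{Lie groupoids and logarithmic connections}, arXiv:2010.03685.

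\bibitem{BF} H.~Bursztyn and R.~L.~Fernandes, \emph{Picard groups of Poisson manifolds}, J. Differential Geom. \textbf{109} (2018), 1--38; arXiv:1509.03780.

\bibitem{BR} H.~Bursztyn and O.~Radko, \emph{Gauge equivalence of Dirac structures and symplectic groupoids}, Ann. Inst. Fourier \textbf{53} (2003), 309--337.

\bibitem{BW} H.~Bursztyn and A.~Weinstein, \emph{Picard groups in Poisson geometry}, Mosc. Math. J. \textbf{4} (2004), 39--66.

\bibitem{CF1} M.~Crainic and R.~L.~Fernandes, \emph{Integrability of Lie brackets}, Ann. of Math. (2) \textbf{157} (2003), 575--620.

\bibitem{CF2} M.~Crainic and R.~L.~Fernandes, \emph{Integrability of Poisson brackets}, J. Differential Geom. \textbf{66} (2004), 71--137.

\bibitem{EM} Y.~Eliashberg and N.~Mishachev, \emph{Introduction to the $h$-principle}, Graduate Studies in Mathematics 48, Amer. Math. Soc., 2002.

\bibitem{FMM} P.~Frejlich, D.~Mart\'inez Torres and E.~Miranda, \emph{A note on symplectic topology of $b$-manifolds}, arXiv:1312.7329.

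\bibitem{GL} M.~Gualtieri and S.~Li, \emph{Symplectic groupoids of log symplectic manifolds}, Int. Math. Res. Not. (2014), 3022--3074; arXiv:1206.3674.

\bibitem{GMP} V.~Guillemin, E.~Miranda and A.~R.~Pires, \emph{Symplectic and Poisson geometry on $b$-manifolds}, Adv. Math. \textbf{264} (2014), 864--896.

\bibitem{Mi} D.~Michiels, \emph{Symplectic foliations, currents, and local Lie groupoids}, thesis, arXiv:1804.01516.

\bibitem{RS} O.~Radko and D.~Shlyakhtenko, \emph{Picard groups of topologically stable Poisson structures}, Pacific J. Math. \textbf{224} (2006), 151--183.

\bibitem{V1} J.~Villatoro, \emph{Picard groups of b-symplectic manifolds}, arXiv:1609.05406. Section numbers refer to the version of September 2016.

\bibitem{V2} J.~Villatoro, \emph{Stacks in Poisson geometry}, thesis, arXiv:1806.01939.

\bibitem{Xu1} P.~Xu, \emph{Morita equivalence of Poisson manifolds}, Comm. Math. Phys. \textbf{142} (1991), 493--509.

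\bibitem{Xu2} P.~Xu, \emph{Morita equivalent symplectic groupoids}, in: Symplectic geometry, groupoids, and integrable systems (Berkeley, CA, 1989), Springer, 1991, 291--311.

\end{thebibliography}
\end{document}
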